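# The genus-two Frobenius–Stickelberger formula from one count of zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ônishi's determinant formula for the genus-two sigma function, starting from the theta series. By the argument principle, a theta function restricted to the curve either vanishes identically or has exactly two zeros. Applying this to $\sigma$ and to $\partial\sigma/\partial u_2$ gives everything needed about them. The formula then follows as Vandermonde's does. The proof uses no Riemann–Roch theorem, no Jacobi inversion, and no theorem on the theta divisor.

## 1. The theorem and earlier proofs

### Definitions

Let $C$ be the compact Riemann surface $y^2=f(x)$, where $f$ is a monic quintic with simple roots, and let $\infty$ be its point at infinity. Put
$$\omega_1=\frac{dx}{2y},\qquad \omega_2=\frac{x\,dx}{2y}.$$
Fix a canonical system of loops $\alpha_1,\alpha_2,\beta_1,\beta_2$. Let $\omega',\omega''$ be the period matrices, $\Lambda$ the period lattice, and $Z=\omega'^{-1}\omega''$.

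Let $X$ be the universal cover of $C$, and fix $o\in X$ over $\infty$. Define
$$u(P)=\int_o^P(\omega_1,\omega_2)\in\mathbf C^2\qquad(P\in X).$$
The image $u(X)$ is the set called $\kappa^{-1}\iota(C)$ in [O1]. We regard functions on $C$ as functions on $X$.

For the sixteen characteristics $a,b\in\{0,\frac12\}^2$, put
$$\theta[a,b](z)=\sum_{m\in\mathbf Z^2+a}\exp\bigl(\pi i\,m^TZm+2\pi i\,m^T(z+b)\bigr).$$
Fix a quadratic form $q$ and consider the functions
$$S(u)=c\,e^{q(u)}\,\theta[a,b](\omega'^{-1}u),\qquad c\ne0. \tag{1}$$
The **sigma function** is such a function, with odd characteristic, normalised so that
$$\sigma(u)=u_1+O(|u|^3). \tag{2}$$
The particular $q$ chosen in [O1] plays no role. Section 5 proves that the normalisation (2) is possible, so no expansion of $\sigma$ is taken on trust. We write $\sigma_j=\partial\sigma/\partial u_j$.

### Statement

List the monomials $x^r$ and $x^ry$ by pole order at $\infty$:
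$$\varphi_0,\varphi_1,\varphi_2,\ldots=1,\ x,\ x^2,\ y,\ x^3,\ xy,\ x^4,\ \ldots$$
For $n\ge1$ and $P_0,\dots,P_n\in X$, write $v_i=u(P_i)$ and set
$$F_n=\frac{\sigma(v_0+\dots+v_n)\prod_{i<j}\sigma(v_i-v_j)}{\prod_i\sigma_2(v_i)^{n+1}},\qquad D_n=\det\bigl(\varphi_k(P_i)\bigr)_{0\le i,k\le n}.$$

**Theorem** ([O1, Theorem 2.3], with the sign corrected). *For every $n\ge1$,*
$$F_n=\varepsilon_nD_n,\qquad \varepsilon_n=(-1)^{(n+1)(n+2)/2},$$
*as meromorphic functions on $X^{n+1}$. Both sides are finite when no $P_i$ lies over $\infty$.*

The arXiv text of [O1] prints $-1$ in place of $\varepsilon_n$. That is correct only for $n\equiv0,1\pmod4$; see the check after the proof. The corrected sign agrees with the formula of [AN] after a change of conventions.

### Earlier proofs

The genus-one formula is due to Frobenius and Stickelberger [FS]. Fay [F] gave an analogue for all curves in terms of the prime form; see also [EEP]. Ônishi proved the theorem above in [O1]. In [O2] he extended it to all hyperelliptic curves, using Schur–Weierstrass polynomials and Riemann's singularity theorem.

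Nakayashiki [N], Nakayashiki–Yori [NY] and Ayano–Nakayashiki [AN] treat wider classes of curves, using the prime form and, in the last two papers, KP tau functions. Hesketh's recent extension [H] takes Nakayashiki's formula as an input.

In genus two, the simplest earlier proof I know is that of [O1], which includes a simplification by its referee.

### What is new

The contribution is the proof. Its point is that (2) gives $\sigma$ at least a *triple* zero at $\infty$ along the curve, so $\sigma$ vanishes on the curve. The chain rule then gives $\sigma_2$ a *double* zero at $\infty$, so $\sigma_2$ vanishes nowhere else. This removes the theory on which the proof in [O1] rests.

| Step | In [O1] | Here |
|---|---|---|
| Zeros of $\sigma$ and its translates | Riemann's theorems on the theta divisor | Only $\sigma\circ u=0$ is needed, and it holds because $3>2$ |
| $\sigma_2\ne0$ away from $\infty$ | Jacobi inversion and smoothness of the theta divisor | Both zeros are at $\infty$ |
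| Leading term of $\sigma_2$ | Baker's expansion of $\sigma$ through degree three | Chain rule |
| Periodicity of $F_n$ | Theorem of the square and a limit involving $\wp_{22}/\wp_{222}$ | The multipliers cancel |
| Equality of the two sides | Riemann–Roch | $n$ linear equations in $n$ unknowns |

Several ingredients are classical. Lemma 1 is Riemann's count of zeros (see [M1, Ch. II, §3]). The relation $\sigma_1=-x\sigma_2$ appears in Grant [G]. Induction on the leading coefficient at $\infty$ is used in [O1], and Section 5 uses the familiar $16_6$ configuration of half-periods. All of these are proved below in the form needed.

## 2. Counting zeros

Reindexing the series shows that $\theta=\theta[a,b]$ satisfies $\theta(-z)=(-1)^{4a\cdot b}\theta(z)$ and
$$\theta(z+e_j)=\pm\theta(z),\qquad \theta(z+Ze_j)=\pm e^{-\pi iZ_{jj}-2\pi iz_j}\theta(z). \tag{3}$$
Hence, for $S$ as in (1) and each $\ell\in\Lambda$, there is an affine function $A_\ell$ with
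$$S(u+\ell)=e^{A_\ell(u)}S(u). \tag{4}$$

A deck transformation $\gamma$ of $X$ adds a period $\ell$ to $u(P)$. Say that a holomorphic function $h$ on $X$ **transforms like $S$** if $h(\gamma P)=e^{A_\ell(u(P))}h(P)$ for every $\gamma$. The zeros of such a function are well defined on $C$.

**Lemma 1.** *If $h\not\equiv0$ transforms like $S$, then $h$ has exactly two zeros on $C$, counted with multiplicity.*

*Proof.* Dividing by $e^{q(u)}$, we may assume $q=0$. Put $z=\omega'^{-1}u$, so that $\int_{\alpha_j}dz_j=1$. Cut $C$ into an octagon along the four loops, moved so as to avoid the zeros.

By (3), the form $dh/h$ is unchanged by continuation along $\alpha_j$, and changes by $-2\pi i\,dz_j$ along $\beta_j$. In the boundary integral of $dh/h$, the sides $\beta_j,\beta_j^{-1}$ therefore cancel, while $\alpha_j,\alpha_j^{-1}$ together give $2\pi i\int_{\alpha_j}dz_j=2\pi i$. The total is $2\cdot2\pi i$. ∎

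Choose the local parameter $t$ at $o$ with $x=t^{-2}$ and $y=t^{-5}(1+O(t^2))$. Integrating $\omega_1$ and $\omega_2$ gives
$$u_1=O(t^3),\qquad u_2=-t+O(t^3). \tag{5}$$

**Lemma 2.** *The function $\sigma\circ u$ is identically zero. The function $\sigma_2\circ u$ transforms like $\sigma$, equals $-t^2+O(t^3)$ at $o$, and vanishes only over $\infty$.*

*Proof.* By (2) and (5), $\sigma\circ u=O(t^3)$. So $\sigma\circ u\equiv0$ by Lemma 1.

Differentiating (4) gives $\sigma_2(u+\ell)=e^{A_\ell(u)}\bigl(\sigma_2(u)+\text{const}\cdot\sigma(u)\bigr)$. The last term vanishes on $u(X)$, so $\sigma_2\circ u$ transforms like $\sigma$.

Since $du_2=x\,du_1$ on $X$, differentiating $\sigma\circ u=0$ gives
$$\sigma_2\circ u=-\frac{\sigma_1\circ u}{x}=-t^2+O(t^3).$$
This is a double zero, so by Lemma 1 there is no other. ∎

## 3. Proof of the theorem

A meromorphic function $g$ on $C$ with no pole except at $\infty$ is a linear combination of the $\varphi_k$. Indeed, if $g^*(x,y)=g(x,-y)$, then $g+g^*$ and $(g-g^*)/y$ are rational functions of $x$ without finite poles, hence polynomials. The $\varphi_k$ have distinct pole orders:
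$$\varphi_0=1,\qquad\varphi_1=t^{-2},\qquad\varphi_k=t^{-k-2}(1+O(t))\quad(k\ge2).$$

Adopt the conventions $F_0=-1$ and $D_0=1$, so that $F_0=\varepsilon_0D_0$. We argue by induction on $n$.

Let $n\ge1$. Fix $P_1,\dots,P_n$ not over $\infty$, let $P=P_0$ vary, and write $u=u(P)$. Below, $F_{n-1}$ and $D_{n-1}$ are evaluated at $(P_1,\dots,P_n)$. With $s=v_1+\dots+v_n$, we have
$$F_n=\frac{\sigma(u+s)\prod_{j=1}^n\sigma(u-v_j)}{\sigma_2(u)^{n+1}}\cdot\frac{\prod_{1\le i<j\le n}\sigma(v_i-v_j)}{\prod_{j=1}^n\sigma_2(v_j)^{n+1}}. \tag{6}$$

**Step 1: $F_n$ is a function on $C$.** The $n+1$ arguments $u+s,\,u-v_1,\dots,u-v_n$ have mean $u$, and $A_\ell$ is affine. So a deck transformation multiplies the first numerator in (6) by $e^{(n+1)A_\ell(u)}$. By Lemma 2, the first denominator acquires the same factor and vanishes only over $\infty$. Thus $F_n$ is a function on $C$ with no pole except at $\infty$.

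**Step 2: the leading term.** For $v\in u(X)$ we have $\sigma(\pm v)=0$, and $\sigma_2$ is even. Taylor's formula and (5) give
$$\sigma(u\pm v)=-\sigma_2(v)\,t+O(t^2).$$
Substitute this and $\sigma_2(u)=-t^2+O(t^3)$ in (6). For $n=1$ we get $F_1=t^{-2}+O(t^{-1})$. For $n\ge2$, using $\sigma(u+s)=\sigma(s)+O(t)$, we get
$$F_n=\frac{(-t)^n}{(-t^2)^{n+1}}\bigl(F_{n-1}+O(t)\bigr)=-F_{n-1}\,t^{-n-2}+O(t^{-n-1}).$$
Let $V$ be the span of $\varphi_0,\dots,\varphi_{n-1}$. In both cases we conclude that
$$F_n\equiv-F_{n-1}\,\varphi_n\pmod V. \tag{7}$$
Expanding $D_n$ along its first row gives
$$D_n\equiv(-1)^nD_{n-1}\,\varphi_n\pmod V. \tag{8}$$

**Step 3: comparison.** We have $\varepsilon_n=(-1)^{n+1}\varepsilon_{n-1}$, and $F_{n-1}=\varepsilon_{n-1}D_{n-1}$ by induction. So (7) and (8) show that $F_n-\varepsilon_nD_n\in V$.

This difference vanishes at $P=P_1,\dots,P_n$, because there $F_n$ has a factor $\sigma(0)=0$ and $D_n$ has two equal rows. Its $n$ coefficients therefore satisfy $n$ homogeneous linear equations with determinant $D_{n-1}$. Hence $F_n=\varepsilon_nD_n$ wherever $D_{n-1}\ne0$.

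By (8) and induction, no $D_k$ is identically zero. The identity thus holds on a dense set, and so everywhere. ∎

**A check on the sign.** The lowest-order terms of the formula can be computed from $\sigma=u_1-u_2^3/3$, $u=(-t^3/3,-t)$ and $x=t^{-2}$. For $n=2$ these give
$$\sigma_2(v_i)=-t_i^2,\qquad\sigma(v_i-v_j)=-t_it_j(t_i-t_j),\qquad\sigma(v_0+v_1+v_2)=\prod_{i<j}(t_i+t_j).$$
Hence $F_2=\prod_{i<j}(t_j^{-2}-t_i^{-2})=+D_2$, in agreement with $\varepsilon_2=+1$.

## 4. The Kiepert-type formula

The other theorem of [O1] is the confluent case. Put $\psi_n=\sigma(nu)/\sigma_2(u)^{n^2}$ with $u=u(P)$.

**Corollary** ([O1, Theorem 3.3], with the sign $-1$ corrected to $(-1)^n$). *For $n\ge2$ and $r=1,2$, with derivatives taken along the curve,*
$$(-1)^n\,1!\,2!\cdots(n-1)!\;\psi_n=x^{(r-1)n(n-1)/2}\det\left(\frac{d^i\varphi_k}{du_r^{\,i}}\right)_{1\le i,k\le n-1}.$$

*Proof.* Take $P$ not over $\infty$. The form $\omega_1$ does not vanish at $P$, so $u_1$ is a local coordinate there. Let distinct points $P_0,\dots,P_{n-1}$, with coordinates $s_i=u_1(P_i)$, tend to $P$. Since $v_i-v_j=O(|s_i-s_j|)$, (2) gives
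$$\frac{\sigma(v_i-v_j)}{s_i-s_j}\longrightarrow1.$$

Divide $F_{n-1}=\varepsilon_{n-1}D_{n-1}$ by $\prod_{i<j}(s_j-s_i)$. The left side tends to $(-1)^{n(n-1)/2}\psi_n$. The right side is $\varepsilon_{n-1}$ times the determinant of the divided differences $\varphi_k[s_0,\dots,s_i]$, so it tends to
$$(-1)^{n(n+1)/2}\det\left(\frac1{i!}\frac{d^i\varphi_k}{du_1^{\,i}}\right)_{0\le i,k\le n-1}.$$
The first column is $(1,0,\dots,0)^T$, and the case $r=1$ follows.

For $r=2$, use $d/du_1=x\,d/du_2$. Then $(d/du_1)^i$ equals $x^i(d/du_2)^i$ plus terms of orders $1,\dots,i-1$, which row operations remove. ∎

The case $n=2$ is Grant's identity $\psi_2=2y$ [G]. It is an input to the proof in [O1] and a consequence here.

## 5. The normalisation (2) is possible

So far (2) has been part of the definition of $\sigma$. We now show that it too follows from Lemma 1, independently of Sections 3 and 4.

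**Proposition.**

(a) *Let $S$ be as in (1). If $S\circ u$ vanishes at three distinct points of $C$, then $S$ is odd and a constant multiple of $S$ satisfies (2).*

(b) *For any canonical system of loops, some characteristic satisfies the hypothesis of (a).*

*Proof.* (a) By Lemma 1, $S\circ u\equiv0$. Since $S\not\equiv0$, there is a least $m\ge1$ such that the functions
$$h_k=(\partial_1^k\partial_2^{m-k}S)\circ u,\qquad0\le k\le m,$$
are not all identically zero. All lower derivatives of $S$ vanish on $u(X)$, so differentiating (4) shows that each $h_k$ transforms like $S$.

Differentiating the derivatives of order $m-1$ along $X$ gives $h_{k+1}=-xh_k$. Thus $h_0\not\equiv0$, and $h_0=(-t^2)^mh_m$ near $o$. Lemma 1 forces $m=1$ and $h_1(o)\ne0$. That is, $\partial_1S(0)\ne0$ and $\partial_2S(0)=0$. As $S$ is even or odd and has nonzero gradient at $0$, it is odd, and (a) follows.

(b) Let $W$ lie over one of the six branch points of $C$. Then $u(W)$ is a half-period: going from $\infty$ to the branch point and returning along the image path under $y\mapsto-y$ gives a loop with period $2u(W)$. Write $\omega'^{-1}u(W)=Za'+b'$ with $a',b'\in\frac12\mathbf Z^2$.

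Completing the square in the series shows that $\theta[a,b](Za'+b')$ is a nonzero multiple of $\theta[a+a',b+b'](0)$, with characteristics reduced modulo $1$. This is zero when $[a+a',b+b']$ is odd, which happens for six of the sixteen $[a,b]$. Since $6\cdot6>2\cdot16$, some $\theta[a,b]$ vanishes at three branch points. ∎

The characteristic written in [O1] is $[(\frac12,\frac12),(0,\frac12)]$, the one belonging to the standard system of loops. For that system, two of the finite branch points have
$$[a',b']\equiv[(\tfrac12,0),(\tfrac12,0)]\quad\text{and}\quad[(0,\tfrac12),(\tfrac12,\tfrac12)];$$
see [M2, Ch. IIIa, §5]. These three characteristics are odd and sum to zero modulo $1$. So the function of [O1] vanishes at these two branch points and at $\infty$, and (a) applies to it directly.
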